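# The Marmi–Moussa–Yoccoz conjecture for high type, without the Inou–Shishikura class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghi and Chéritat proved that the error in the Brjuno approximation to the size of quadratic Siegel disks is 1/2-Hölder on rotation numbers of high type. We give a short proof from classical function theory and the existence of Fatou coordinates. The Inou–Shishikura theorem is not used. Instead, we bound the renormalizations at attracting parameters, and carry the bounds across the real axis by subharmonicity.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $P_\tau(z)=e(\tau)(z+z^2)$. For real $\alpha$, the map $P_\alpha$ is conjugate by a rotation to $e(\alpha)z+z^2$. Let $r(\alpha)$ be the conformal radius of its Siegel disk, or $0$ if there is none.

For irrational $\alpha$, let $a_0$ be the nearest integer and $x_0=\alpha-a_0$. For $k\ge1$, let $a_k$ be the integer nearest to $1/x_{k-1}$, and $x_k=a_k-1/x_{k-1}$. Put
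$$\beta_{-1}=1,\qquad \beta_k=|x_0\cdots x_k|,\qquad B(\alpha)=\sum_{k\ge0}\beta_{k-1}\log\frac1{|x_k|}.$$
Let $\mathrm{HT}_N$ be the set of irrationals with $|a_k|\ge N$ for all $k\ge1$.

Yoccoz [Y] proved that $r(\alpha)>0$ exactly at the Brjuno numbers, those with $B(\alpha)<\infty$. Buff and Chéritat [BC] proved that $\Upsilon=\log r+B$ extends continuously from these numbers to $\mathbb R$. Marmi, Moussa and Yoccoz [MMY] conjectured that $\Upsilon$ is 1/2-Hölder.

**Theorem** (Cheraghi–Chéritat [CC]). *There is $N$ such that the restriction of $\Upsilon$ to $\mathrm{HT}_N$ is 1/2-Hölder continuous.*

The Brjuno function of the ordinary continued fraction differs from $B$ by a 1/2-Hölder function [MMY, Theorem 4.6]. So, as in [CC], the theorem covers both conventions.

**The known proof.** The only proof I know is that of [CC]. It starts from the invariant class of Inou and Shishikura and their contraction theorem [IS]. It adds Lipschitz estimates in the Teichmüller metric, obtained from Beltrami equations and Schwarzian derivatives, and Cheraghi's control of the postcritical set. Chéritat [C] later gave another construction of an invariant class, and Dudko and Lyubich [DL] proved a priori bounds for all rotation numbers. Both are long arguments.

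**What is new.** We prove the theorem without any of these tools. We use [BC] only to give $\Upsilon$ a meaning at non-Brjuno numbers. The auxiliary statements of [CC] about maps in the Inou–Shishikura class are neither needed nor reproved.

The difficulty is that a purely local renormalization loses part of the domain at each step. We recover it in two moves.

1. At suitable attracting parameters, Koenigs coordinates and Bieberbach's inequality give bounds with numerical constants, independent of what was lost (Proposition 3).
2. The two-constants theorem transfers these bounds to a neighbourhood of the real parameters (Proposition 4).

Regularity in the rotation number then follows from Cauchy's estimate.

**Borrowed ideas.** Expanding $\Upsilon$ along the renormalizations is the scheme of [Y, MMY, CC]. Section 3 is the classical theory of Douady, Lavaurs, Yoccoz and Shishikura. The transition map between two Koenigs coordinates was studied by Glutsyuk [G]. Writing a horn map as a fixed branched map composed with the inverse of a univalent map is an idea from [S2, IS].

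**Conventions.** Put $\operatorname{Log}=\frac1{2\pi i}\log$, with the principal branch unless stated otherwise. Constants in $O(\cdot)$ and $\asymp$ are absolute, and do not depend on $N$.

A statement holds *near $\pm i\infty$* if, for each $\vartheta<\pi/4$, it holds for all large $w$ with $|\arg(\mp iw)|\le\vartheta$. Terms $o(1)$ refer to this limit and need not be uniform in parameters.

A map is *equivariant* if it commutes with $Z\mapsto Z+1$. It then descends under $e$. Koebe's theorem gives the following fact and its analogue for lower half-planes.

> **(K)** Let $f(Z)=Z+k+o(1)$ be equivariant and univalent on $\{\operatorname{Im}Z>s\}$. On $\{\operatorname{Im}Z>s+1\}$ we have $|f(Z)-Z-k|<1$ and $|f'|\asymp1$. The image of this half-plane contains $\{\operatorname{Im}Z>s+\operatorname{Im}k+2\}$.

## 2. Attracting quadratic polynomials

Let $\tau$ be in the upper half-plane $\mathbb H$, and put $P=P_\tau$, $\lambda=e(\tau)$. The Koenigs function $\phi$ is holomorphic on the basin of $0$, with $\phi\circ P=\lambda\phi$ and $\phi'(0)=1$. Put $u=u(\tau)=\phi(-1/2)$.

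The local inverse $\psi$ of $\phi$ is univalent on $D(0,|u|)$ and continuous on the closure, and $\psi(u)$ is the critical point $-1/2$ [M, §8]. The identity $\lambda\psi'(\lambda\zeta)=P'(\psi(\zeta))\psi'(\zeta)$ shows that $\psi'\to\infty$ at $u$.

Let $\Pi=\{X:|e(X)|<|u|\}$, and let $\Psi(X)=X+o(1)$ be the univalent lift of $\psi$ to this half-plane. Call $X$ a *lattice point* if $e(X)\in\lambda^{\mathbb Z}u$. Lattice points form a coset of $\mathbb Z+\tau\mathbb Z$.

**Lemma 1.** *Let $U$ be a convex open set meeting $\Pi$. Let $y$ be holomorphic on $U$ and equal to $\psi\circ e$ on $U\cap\Pi$. Then $y$ does not extend holomorphically to any lattice point $X_0\in\overline U\setminus\Pi$. In particular, all lattice points of $U$ lie in $\Pi$.*

*Proof.* We have $\lambda^ke(X_0)=u$ for some $k\ge0$. By the identity theorem, $P^k(y(X))=\psi(\lambda^ke(X))$ on the convex set $U\cap\{\operatorname{Im}X>\operatorname{Im}X_0\}$. This set accumulates at $X_0$, where the derivative of the right side blows up. ∎

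**Lemma 2** (Yoccoz [Y]). *If $\alpha$ is irrational and $\tau\to\alpha$ with $|\tau-\alpha|\le K\operatorname{Im}\tau$, then $|u(\tau)|\to r(\alpha)$.*

*Proof.* Limits of the univalent maps $\psi$ linearize $P_\alpha$, so $\limsup|u|\le r(\alpha)$.

Fix $0<\rho<r(\alpha)$ and $0<\eta<1/(2K)$, and put $\varepsilon=\tau-\alpha$. In the linearizing coordinate of $P_\alpha$, the map $P_\tau$ is $\zeta\,e(\tau+\varepsilon h(\zeta))$ to first order in $\varepsilon$, with $h$ holomorphic and $h(0)=0$. The averages of $h$ along the rotation tend to $0$. So we can fix $q$ such that, for small $\varepsilon$, the map $P_\tau^q$ is univalent on $|\zeta|\le\rho$ and equals $\zeta\,e(q\tau+q\varepsilon\tilde h(\zeta))$ with $|\tilde h|\le\eta$. By Schwarz's lemma, $|\tilde h(\zeta)|\le\eta|\zeta|/\rho$.

This map multiplies $|\zeta|$ by at most $e^{-\pi q\operatorname{Im}\tau}$. Its Koenigs function is therefore univalent on $|\zeta|<\rho$ and equals $\zeta\,e(q\varepsilon\sum_j\tilde h(\zeta_j))$, where $(\zeta_j)$ is the orbit of $\zeta$. For small $\varepsilon$ we have $|q\varepsilon\sum_j\tilde h(\zeta_j)|\le K\eta$. Hence $\psi$ is univalent on the disk of radius $\rho e^{-2\pi K\eta}$, and $|u|$ is at least this radius. ∎

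## 3. The classical local theory

Let $\mathcal G$ be the set of power series
$$G(z)=z+z^2+\sum_{k\ge3}G_kz^k,\qquad |G_k|\le200^k.$$
For $G\in\mathcal G$ and small $x\ne0$, put $g=e(x)G$. On a fixed disk,
$$g(z)-z=z(z-\sigma)\chi(z),\qquad \sigma=-2\pi ix(1+O(x)),\qquad \chi=1+O(|z|+|x|).$$
In this section $x$ lies in the sector $S=\{0<|x|<\delta,\ |\arg x|<1/10\}$, with $\delta$ small.

Put $p(w)=\sigma/(1-e(-xw))$. Then $g\circ p=p\circ F$, where
$$F(w)=w+t(p(w)),\qquad t(z)=\frac1x\operatorname{Log}\Big(1-\frac{\sigma\chi(z)}{1+z\chi(z)}\Big).$$
The function $t$ is bounded on a fixed disk, and $t(0)=1$. Put $\nu=t(\sigma)=1+O(x)$. The multiplier at $\sigma$ is $\mu=e(-\nu x)$, and we write $\mu^Z=e(-\nu xZ)$.

### Fatou coordinates

Let $Q=\{\operatorname{Re}w\ge|\operatorname{Im}w|\}$. We use the standard existence theorem [S1, Appendix; S2].

> Let $\operatorname{Re}(b_2-b_1)>2$. Let $F$ be holomorphic on the complement of $(b_1-Q)\cup(b_2+Q)$, with $|F(w)-w-1|<1/4$ and $|F'-1|<1/4$. Then there is a univalent $\Phi$ on this domain with $\Phi\circ F=\Phi+1$ wherever both sides are defined. Normalized at a point, $\Phi$ is unique and depends holomorphically on any parameter on which $F$ does.

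(One glues the sides of the strip between a vertical line and its image, uniformizes by Ahlfors–Bers, and extends along orbits.)

Let $\Omega_R$ be the complement of $(-1/x+R-Q)\cup(-R+Q)$. On it, $p=O(|x|+1/R)$ and $p'=O(p(p-\sigma))$. So the theorem applies for large $R$ and small $\delta$. Normalize by $\Phi(-2R)=-2R$.

For $w\in\Omega_{2R}$, let $d=\operatorname{dist}(w,\partial\Omega_R)\ge R/2$. Since $\Phi(F(w))-\Phi(w)=1$, Koebe's theorem on $D(w,d)$ gives $\Phi'=O(1)$ and $\Phi'''=O(d^{-2})$ on the segment $[w,F(w)]$. Apply the trapezoid rule to $\int_w^{F(w)}\Phi'=1$, using $\Phi'(F(w))=\Phi'(w)/F'(w)$. This gives $\Phi'=1/t(p)+O(|p(p-\sigma)|+d^{-2})$. Therefore
$$\Phi'=1+O(|p|+d^{-2})=1/\nu+O(|p-\sigma|+d^{-2}).\tag{1}$$
Fix $R$, and then $\delta$, so that $|\Phi'-1|<1/100$ on $\Omega_{2R}$. Integrating (1) gives
$$\Phi(w)=w+b+o(1)\ \text{ near }i\infty,\qquad \Phi(w)=w/\nu+b^-+o(1)\ \text{ near }-i\infty.$$
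On the ray $w=-2R+is$, $s\ge0$, we have $d\asymp1+s$. For $s\ge R$ we also have $p=O\big(|x|/(e^{\pi|x|s}-1)\big)$. Integrating (1) along this ray gives
$$b=O(\log(1/|x|)).\tag{2}$$

### Return maps

For a large absolute $M$, the formula $h^\pm(Z)=\Phi(\Phi^{-1}(Z)-1/x)$ makes sense on the half-strips $\{|\operatorname{Re}Z|<2,\ \pm\operatorname{Im}Z>M\}$. Indeed, Rouché's theorem gives $w=\Phi^{-1}(Z)$ in $D(Z,|Z|/10)$, so both $w$ and $w-1/x$ lie in $\Omega_{2R}$.

Since $F$ commutes with translation by $1/x$, the maps $h^\pm$ extend equivariantly to the half-planes $\{\pm\operatorname{Im}Z>M\}$. They are univalent, because their derivatives are close to $1$, and
$$h^+(Z)=Z-1/x+o(1),\qquad h^-(Z)=Z-1/(\nu x)+o(1).$$
Thus $h^+$ descends to $e(-1/x)E$, where the *horn map* $E(\zeta)=\zeta+\sum_{k\ge2}E_k\zeta^k$ is univalent on a fixed disk. Hence, for an absolute $M_1$,
$$|E_k|\le M_1^k.\tag{3}$$
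If $G$ depends holomorphically on $x$, so do $\sigma$, $b$ and the $E_k$.

### Linearizers

If $\operatorname{Im}x>0$, let $\Theta_g(Z)=Z+o(1)$ be the lift under $e$ of the Koenigs function of $g$ at $0$. We use this notation for any attracting germ. Take the branch
$$\operatorname{Log}p(w)=\operatorname{Log}(-\sigma)+xw-\operatorname{Log}(1-e(xw)).\tag{4}$$
Near $i\infty$, the map $x^{-1}\Theta_g\circ\operatorname{Log}p$ conjugates $F$ to translation by $1$ and commutes with translation by $1/x$. Consequently
$$\Theta_g\circ\operatorname{Log}p=x\,\Theta^+\circ\Phi+\operatorname{Log}(-\sigma)-xb\quad\text{near }i\infty,\tag{5}$$
where $\Theta^+(Z)=Z+o(1)$ is equivariant and $\Theta^+\circ h^+=\Theta^+-1/x$. So $\Theta^+$ lifts the Koenigs function of $e(-1/x)E$.

If $|\mu|>1$, the same argument applies to a suitably scaled Koenigs function $\phi_\sigma$ of $g$ at $\sigma$. It gives
$$\phi_\sigma\circ p=\mu^{\Theta^-\circ\Phi}\quad\text{near }-i\infty,\tag{6}$$
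where $\Theta^-(Z)=Z+o(1)$ is equivariant and $\Theta^-\circ h^-=\Theta^--1/(\nu x)$.

## 4. Bounds at attracting parameters

Assume $N\ge30$. A *word* is a sequence $\mathbf a=(a_1,\dots,a_n)$ of integers with $|a_k|\ge N$. For $x$ in the unit disk $\mathbb D$, define
$$x_n=x,\qquad x_{k-1}=\frac1{a_k-x_k},\qquad \tau=x_0,\qquad \omega=\prod_{k<n}\operatorname{sign}(a_{k+1})\,x_k.$$
Induction on $n$ gives
$$\mathbb Z+\tau\mathbb Z=\omega(\mathbb Z+x\mathbb Z),\qquad \frac{d\tau}{dx}=\omega^2,\qquad \omega(x)=\frac{\omega(0)}{1-\theta x}.\tag{7}$$
Here $0<\omega(0)\le(N-1)^{-n}$, and $\theta$ is real with $|\theta|\le1/(N-1)$. (Appending $a$ replaces $\theta$ by $1/(a-\theta)$.) In particular $|\arg\omega|<1/20$. If $x\in\mathbb H$, then $\tau$ and $\omega x$ lie in $\mathbb H$.

Let $\Gamma$ be the cone $\{|\arg(-iX)|<1/2\}$.

**Definition.** A *model* for $\mathbf a$ consists of a holomorphic family $g_x=e(x)G_x$, with $x\in\mathbb D$ and $G_x\in\mathcal G$, and a function $A:\mathbb D\to\mathbb C$, with the following property. For every $x\in\mathbb D\cap\mathbb H$, the map
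$$L(Z)=\Psi\big(\omega\,\Theta_{g_x}(Z)+A(x)\big),$$
defined for large $Z\in\Gamma/\omega$, extends univalently to all of $\Gamma/\omega$. Here $\Psi$ is the map of Section 2 for $P=P_\tau$.

The empty word has the model $g_x=P_x$, $A=0$, for which $L$ is the identity.

In any model, $\Lambda=e\circ L\circ\operatorname{Log}$ is defined and locally injective on $D(0,e^{-4\pi})$ slit along the negative axis. By (7), $\omega x\equiv q\tau\pmod1$ for some integer $q\ge1$. For small $x\in\mathbb H$, the segment $(0,\sigma]$ and its image under $g=g_x$ lie in the slit disk. Near this segment,
$$\Lambda\circ g=P^q\circ\Lambda.\tag{8}$$
This holds near $0$ by the definition of $L$, and continues along the segment. Thus $z_*=\Lambda(\sigma)$ is a nonzero fixed point of $P^q$. In particular it is not in the basin of $0$.

**Proposition 3.** *There are absolute constants $H>1$ and $c_0>0$ such that, in any model, if $x\in S$ and $\operatorname{Im}(-1/x)=H$, the horn map of $g_x$ satisfies*
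$$|E_2|\ge c_0,\qquad |E_k|\le100^k|E_2|^{k-1}\quad(k\ge2).$$

*Proof.* We take $H$ large. The implied constants below do not depend on $H$.

**Step 1: the transition map.** By (K), both $h^+$ and $h^-$ raise imaginary parts by $H+O(1)$ on $\{\pm\operatorname{Im}Z>M+1\}$. In particular $|\mu|>1$. Iterating $h^+$ extends $\Theta^+$ univalently to $\{\operatorname{Im}Z>M+1\}$. Iterating $(h^-)^{-1}$ extends $\Theta^-$ univalently to $\{\operatorname{Im}Z<H-O(1)\}$. So, for an absolute $M_2$, the equivariant map
$$T=\Theta^-\circ(\Theta^+)^{-1}$$
is defined on the band $\mathcal B=\{M_2<\operatorname{Im}W<H-M_2\}$, and $T(W)=W+O(1)$.

**Step 2: its meaning for $P$.** By (8), $\Lambda\circ\phi_\sigma^{-1}$ extends to an entire function $\mathcal P$ with
$$\mathcal P(\mu\zeta)=P^q(\mathcal P(\zeta)),\qquad \mathcal P(0)=z_*,\qquad \mathcal P'(0)\ne0.$$
Put $X(W)=\omega\big(xW+\operatorname{Log}(-\sigma)-xb\big)+A$. We claim that
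$$\mathcal P(\mu^{T(W)})=\psi(e(X(W)))\qquad\text{if }W\in\mathcal B\text{ and }X(W)\in\Pi.\tag{9}$$

The line $\gamma=\{\operatorname{Re}(xw)=-1/2\}$ lies in $\Omega_{2R}$, and $p(\gamma)=(0,\sigma)$. On $\gamma$, formula (4) is the principal branch and $\operatorname{Im}\Phi$ is monotone. Let $w_1\in\gamma$ satisfy $\operatorname{Im}\Phi(w_1)=H/2$.

By (6), $\Lambda\circ p=\mathcal P(\mu^{\Theta^-\circ\Phi})$ near the lower end of $\gamma$. This identity continues up to $w_1$. By (5), near the upper end of $\gamma$,
$$P^{qm}\circ\Lambda\circ p=\psi\big(e(X(\Theta^+\circ\Phi+m))\big).$$
For a large integer $m$, the right side is defined down to $w_1$, so this identity continues there too. Comparing the two near $w_1$ proves (9) on an open set. The set in (9) is convex, so the claim follows.

**Step 3: locating the critical value.** By (7), the points $W$ for which $X(W)$ is a lattice point form a coset of $\mathbb Z+\mathbb Z/x$. They lie in horizontal rows, each a coset of $\mathbb Z$, spaced $H$ apart. Far to the left in each row, $X(W)\notin\Pi$. By (9) and Lemma 1, no row lies in $\mathcal B$. Hence some row $W_0+\mathbb Z$ has $|\operatorname{Im}W_0|\le M_2$. Put
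$$v=e(W_0),\qquad\text{so that }|v|\asymp1.$$

**Step 4: continuing $T$ past this row.** Let $V$ be the disk with diameter $(-6/7,6)$. Put
$$\kappa(z)=-4v(z+z^2),\qquad \rho=e^{-\pi H},\qquad V'=V\cap\{|z|>\rho\}.$$
On the simply connected domain $\Sigma=e^{-1}(V')$, the map $\kappa$ has the equivariant lift
$$\tilde\kappa(s)=\operatorname{Log}(-4v)+s+\operatorname{Log}(1+e(s)).$$
It satisfies
$$-O(1)\le\operatorname{Im}\tilde\kappa\le H/2+O(1).\tag{10}$$
So the only row it meets is $W_0+\mathbb Z$. It meets this row only where $e(s)=-1/2$, and there it has local degree two. The map $T\circ\tilde\kappa$ is defined on $\Sigma_0=\{\rho<|e(s)|<3\rho\}$. We extend it to $\Sigma$.

On any compact part of $\Sigma$, the function $f_m=\psi\circ e\circ X(\tilde\kappa+m)$ is defined for large $m$. By (9), $\mathcal P(\mu^{T\circ\tilde\kappa})$ is a branch of $P^{-qm}\circ f_m$. The critical points of $P^{qm}$ are simple, since $-1/2$ is not periodic. Its critical values have the form $\psi(\lambda^ku)$, and $f_m$ takes these values only with local degree two. So the branch continues along every path. We obtain a holomorphic map $Y$ from $\Sigma$ to the basin of $0$, which is a bounded set.

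As $m\to\infty$, we have $Y(s-m)\to z_*$ on $\Sigma_0$. By Vitali's theorem this holds locally uniformly on $\Sigma$. Let $\mathcal P^{-1}$ be the local inverse sending $z_*$ to $0$. For large $m$, the function $\mu^m\mathcal P^{-1}(Y(s-m))$ continues $\mu^{T\circ\tilde\kappa}$ to any given compact part of $\Sigma$. It has no zeros, since $Y$ omits $z_*$. Taking logarithms extends $T\circ\tilde\kappa$ to an equivariant holomorphic map $J$ on $\Sigma$. By (9),
$$\phi(\mathcal P(\mu^J))=e(X(\tilde\kappa)).\tag{11}$$
Let $j:V'\to\mathbb C^*$ be the map to which $J$ descends.

**Step 5: $J$ is injective, and hence so is $j$.** Suppose $J(s)=J(s')$ with $s\ne s'$. By (11), $\tilde\kappa(s)-\tilde\kappa(s')\in\mathbb Z/(\omega x)$. Nonzero elements of this group are nonreal elements of $\mathbb Z+\mathbb Z/x$, so their imaginary parts have modulus at least $H$. By (10), $\tilde\kappa(s)=\tilde\kappa(s')$. By equivariance $e(s)\ne e(s')$, so $e(s')=-1-e(s)$ and $e(s)\neq-1/2$.

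Since $\tilde\kappa'(s)\ne0$, equation (11) shows that $Z\mapsto\phi(\mathcal P(\mu^Z))$ is locally invertible at $J(s)$. Hence $J$ is the same function of $\tilde\kappa$ near $s$ as near $s'$. So $j(-1-z)=j(z)$ near $e(s)$, and therefore throughout the convex set $V\cap(-1-V)\subset V'$. This makes $j$ a holomorphic function of $\kappa$ near $-1/2$.

Now $\kappa$ has an inverse branch $D(0,|v|)\to D(0,1/2)\subset V$. Through this branch, $J$ extends $T$ to the band $\{\operatorname{Im}W_0<\operatorname{Im}W<H-M_2\}$. By the previous paragraph, the extension is holomorphic at each point of $W_0+\mathbb Z$. This contradicts (9) and Lemma 1.

**Step 6: the bounds.** Let $\psi^\pm$ be the maps to which $(\Theta^\pm)^{-1}$ descend. Then $\psi^+(\zeta)=\zeta+\psi_2\zeta^2+\cdots$ is defined on a fixed disk, and $\psi^-$ is univalent outside a disk of radius $O(\rho^2)$. By the definition of $T$,
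$$\psi^+\circ\kappa=\psi^-\circ j\qquad\text{on }\rho<|z|<3\rho.$$
The curve $j(\{|z|=2\rho\})$ winds once positively around $0$, at distance $\asymp\rho$. The injective map $j$ sends $V\cap\{|z|>2\rho\}$ to the exterior of this curve. So $\psi^-\circ j$ is defined and injective there. Thus $\psi^+\circ\kappa$ extends holomorphically to $V$ and is injective near $\partial V$. By the argument principle it is univalent on $V$.

The map $\zeta\mapsto6\zeta/(4-3\zeta)$ sends $\mathbb D$ onto $V$. Bieberbach's inequality for its composition with $\psi^+\circ\kappa$ reads
$$|9/4-6v\psi_2|\le2,\qquad\text{so}\qquad |v\psi_2|\ge1/24.$$
Put $\lambda'=e(-1/x)$, so that $|\lambda'|=\rho^2$. The equation $\psi^+(\lambda'\zeta)=\lambda'E(\psi^+(\zeta))$ gives $E_2=(\lambda'-1)\psi_2$. Hence $|vE_2|\ge1/25$. Since $|v|\asymp1$, the first bound follows.

Composing with the inverse branch of $\kappa$, we see that $\psi^+$ extends univalently to $D(0,|v|)$. Its image contains $D(0,|v|/4)$. The same equation extends $E$ to this last disk, with $|E|\le|v|/(1-\rho^2)^2\le2|v|$ by Koebe's theorem. Cauchy's estimate gives
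$$|E_k|\le2\cdot4^k|v|^{1-k}\le100^k|E_2|^{k-1}.\qquad∎$$

## 5. Every word has a model

**Proposition 4.** *If $N$ is large, the following holds for every word $\mathbf a$ and every model of it. There is a real function $C$ on the interval $|x|<1/(N-1)$ with*
$$C(0)=\log2\pi,\qquad C(x)-C(y)=O(|x-y|^{3/4}),$$
*such that for each integer $|a|\ge N$, the word $(\mathbf a,a)$ has a model $(\hat g,\hat A)$ with*
$$\hat A(\xi)=A(x)+\omega(x)c(\xi),\qquad x=1/(a-\xi).$$
*Here $c$ is holomorphic on $\mathbb D$, $c=O(\log|a|)$, and*
$$-2\pi\operatorname{Im}c(\xi)=\log|x|+C(x)\quad\text{for real }\xi.\tag{12}$$

*Proof.* The reflections $z\mapsto\bar z$, $x\mapsto-\bar x$, $Z\mapsto-\bar Z$, $A\mapsto-\bar A$ exchange models for $\mathbf a$ and $-\mathbf a$. So it suffices to treat $a\ge N$ and to define $C$ for $x\ge0$.

**The new family.** For $|\xi|<a/20$, the point $x=1/(a-\xi)$ lies in $S$, and $\operatorname{Im}(-1/x)=\operatorname{Im}\xi$. Let $E$ be the horn map of $g_x$. Consider a large half-disk
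$$\mathcal D=\{|\xi-iH|\le R_1,\ \operatorname{Im}\xi\le H\}\supset\mathbb D.$$
Take $N$ large in terms of $R_1$. By (3) and Cauchy's estimate, $dE_2/d\xi=O(1/a)$ on $\mathcal D$. Proposition 3 then gives $|E_2|\ge c_0/2$ on $\mathcal D$. Put
$$\hat G_\xi(z)=E_2E(z/E_2),\qquad \hat g_\xi=e(\xi)\hat G_\xi.$$

The coefficients of $\hat G_\xi$ are $E_k/E_2^{k-1}$. The functions $\frac1k\log|E_k/E_2^{k-1}|$ are subharmonic in $\xi$. By (3), they are bounded above on $\mathcal D$ by a constant independent of $k$ and $R_1$. By Proposition 3, they are at most $\log100$ on the diameter of $\mathcal D$. As $R_1\to\infty$, the harmonic measure of the semicircle tends to $0$ uniformly on $\mathbb D$. So we can fix an absolute $R_1$ for which these functions are at most $\log200$ on $\mathbb D$. Thus $\hat G_\xi\in\mathcal G$ for all $\xi\in\mathbb D$.

**The new map $L$.** Let $\xi\in\mathbb D$, so that $1/x=a+O(1)$. Put $m=\lfloor a/2\rfloor$, choose a holomorphic branch $\operatorname{Log}E_2=O(1)$, and define
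$$c=\operatorname{Log}(-\sigma)-x(b+m+\operatorname{Log}E_2)=\frac{i}{2\pi}\log a+O(1).$$

Let $\mathcal N$ be the $a/10$-neighbourhood of the cone $-m+\{|\arg(-iw)|\le2/3\}$. It lies in $\Omega_{2R}$. On it, $d\asymp|w|\ge a/5$, $|1-e(xw)|\asymp1$ and $e(xw)\notin[1,\infty)$. So (4) defines $\operatorname{Log}p$ on $\mathcal N$, and its last term is bounded. This function is injective, since $p(w')=p(w)$ forces $w'=w+k/x$ with $k\in\mathbb Z$, and then (4) changes by $k$.

On $\mathcal N$ we also have $p=O(x\,e(xw))$. Integrating (1) upwards gives $\Phi(w)=w+b+O(1)$ there. By (2) and Rouché's theorem, the map
$$\ell(Z)=\operatorname{Log}p\big(\Phi^{-1}(Z-m-\operatorname{Log}E_2)\big)=xZ+c+O(1)$$
is defined and univalent on $\Gamma/(\omega x)$. For large $a$, both $xZ$ and $c+O(1)$ lie in the convex cone $\Gamma/\omega$. Hence $\ell$ takes its values in $\Gamma/\omega$.

If $\xi\in\mathbb H$, then $\Theta_{\hat g}(Z)=\Theta^+(Z-\operatorname{Log}E_2)+\operatorname{Log}E_2$. So (5) becomes $\Theta_g\circ\ell=x\Theta_{\hat g}+c$. Thus $L\circ\ell$ is univalent on $\Gamma/(\omega x)$, and for large $Z$ it equals
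$$\Psi\big(\omega x\,\Theta_{\hat g}(Z)+A+\omega c\big).$$
Since $\omega x$ is the factor $\omega$ of the word $(\mathbf a,a)$, we have a model.

**The function $C$.** For $0<x<1/(N-1)$ put
$$C(x)=\log|\sigma/x|+2\pi x\operatorname{Im}b-x\log|E_2|.$$
This does not involve $a$, and it gives (12). Each such $x$ equals $1/(a-\xi)$ for some $a\ge N$ and $\xi\in\mathbb D$, so $|E_2|\asymp1$ there.

On $S$ we have $\sigma/x+2\pi i=O(x)$, $xb=O(|x|\log(1/|x|))$ and $E_2=O(1)$. Hence $C(0^+)=\log2\pi$. Cauchy's estimate on the disk $D(x,x/20)\subset S$ gives $C'(x)=O(\log(1/x))$. So $C$ is uniformly 3/4-Hölder. ∎

## 6. Proof of the theorem

Fix $N$ as in Proposition 4. Starting from the empty word, we obtain a model and a function $C_{\mathbf a}$ for every word $\mathbf a$.

Fix also a point $x_*\in i\mathbb R_+$, small enough for (8) to hold.

**Lemma 5.** *In every model, at $x=x_*$, we have $\log|u(\tau)|=-2\pi\operatorname{Im}A+O(|\omega|)$.*

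*Proof.* The multiplier of $g=g_{x_*}$ is fixed, so its Koenigs function is univalent on a fixed disk. By (K), for an absolute $M_3$, the map $\Theta_g^{-1}$ sends the cone $\Gamma'=iM_3+\Gamma/\omega$ into $\Gamma/\omega$. It moves points by less than $1$ and has derivative of modulus $\asymp1$. The map $f=L\circ\Theta_g^{-1}$ on $\Gamma'$ equals $\Psi(\omega W+A)$ wherever the latter is defined.

By (7), we can choose $W_1=O(1)$ in $\Gamma'$, at distance at least $2$ from its boundary, such that $X_1=\omega W_1+A$ is a lattice point. By Lemma 1, $X_1\in\Pi$. Let $D=\operatorname{dist}(X_1,\partial\Pi)$.

The point $L(\operatorname{Log}\sigma)$ is not in $\Psi(\Pi)$, since $z_*$ is not in the basin. The points $\operatorname{Log}\sigma$ and $\Theta_g^{-1}(W_1)$ are at bounded hyperbolic distance in $\Gamma/\omega$. Koebe's theorems for $\Psi$ and $L$ give
$$\tfrac14D|\Psi'(X_1)|\le|L(\operatorname{Log}\sigma)-f(W_1)|=O(|f'(W_1)|)=O(|\omega\Psi'(X_1)|).$$
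Thus $A$ is within $O(|\omega|)$ of the line $\partial\Pi$, which is the assertion. ∎

### A series for $\Upsilon$

Let $\mathcal X=\mathrm{HT}_N\cap(-1/2,1/2)$. For $x=x_0\in\mathcal X$, take $a_k,x_k,\beta_k$ as in the introduction. For any word $\mathbf b$, put
$$\Upsilon_{\mathbf b}(x)=\sum_{k\ge0}\beta_{k-1}\,C_{(\mathbf b,a_1,\dots,a_k)}(x_k).$$
These functions are uniformly bounded, and
$$\Upsilon_{\mathbf b}(x)=C_{\mathbf b}(x)+|x|\,\Upsilon_{(\mathbf b,a_1)}(x_1).\tag{13}$$

We claim that $\Upsilon=\Upsilon_\emptyset$ on $\mathcal X$. Let $\alpha\in\mathcal X$ be a Brjuno number, and consider its word $(a_1,\dots,a_n)$. The parameter $x_n$ gives $\tau=\alpha$ and $\omega=\beta_{n-1}$. Let the parameter $x_*$ give the points $x_k^*$ and $\tau^*=x_0^*$, which depend on $n$.

As $n\to\infty$, (7) shows that $x_k^*\to x_k$ for each $k$, and that
$$|\tau^*-\alpha|=O(\omega(0)^2)=O(\operatorname{Im}\tau^*).$$
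By Lemmas 2 and 5, $\log r(\alpha)$ is the limit of $-2\pi\operatorname{Im}A(x_*)$. By Proposition 4,
$$A(x_*)=\sum_{k<n}\omega_k(x_k^*)\,c_k(x_{k+1}^*),$$
where $\omega_k$ belongs to the word $(a_1,\dots,a_k)$ and $c_k$ to the step that appends $a_{k+1}$. By (7), the $k$-th term is $O(\beta_{k-1}\log|a_{k+1}|)$, which is summable because $\alpha$ is Brjuno. Dominated convergence and (12) give
$$\log r(\alpha)=\sum_{k\ge0}\beta_{k-1}\big(\log|x_k|+C_{(a_1,\dots,a_k)}(x_k)\big)=-B(\alpha)+\Upsilon_\emptyset(\alpha).$$
Brjuno numbers are dense in $\mathcal X$, and both $\Upsilon$ and $\Upsilon_\emptyset$ are continuous there. The claim follows.

### The Hölder estimate

For distinct $x,y\in\mathcal X$, put
$$\varepsilon=|x-y|,\qquad \Delta_{\mathbf b}(x,y)=|\Upsilon_{\mathbf b}(x)-\Upsilon_{\mathbf b}(y)|/\sqrt\varepsilon.$$
By symmetry, assume $|y|\le|x|$.

Suppose the first digits of $x$ and $y$ differ. Then $|1/x-1/y|\ge1/2$, so $|xy|\le2\varepsilon$ and
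$$y^2\le x^2\le|xy|+|x|\varepsilon\le3\varepsilon.$$
By (13), $\Delta_{\mathbf b}(x,y)=O(1)$.

Suppose both first digits equal $a$. Then $|x_1-y_1|=\varepsilon/|xy|$. Since $|y|\le\sqrt{|xy|}$, equation (13) gives
$$\Delta_{\mathbf b}(x,y)\le O(\varepsilon^{1/4})+\Delta_{(\mathbf b,a)}(x_1,y_1).$$

Each step of the second kind multiplies the distance by at least $4$, and the distance stays below $1$. So the first case occurs after finitely many steps, and the error terms sum to $O(1)$. Hence $\Delta_\emptyset=O(1)$, and $\Upsilon$ is 1/2-Hölder on $\mathcal X$.

Finally, $\mathrm{HT}_N=\mathcal X+\mathbb Z$, and distinct translates of $\mathcal X$ are at distance at least $1/2$. Since $\Upsilon$ is 1-periodic and bounded on $\mathcal X$, it is 1/2-Hölder on $\mathrm{HT}_N$. ∎
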